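\documentclass[oneside]{amsbook}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thmI}{Theorem}
\renewcommand{\thethmI}{\Roman{thmI}}
\newtheorem{corI}[thmI]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[chapter]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{section}{chapter}
\numberwithin{equation}{chapter}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Failure of finite-dimensional asymptotic completeness for dissipative reaction--diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of the phase space of a dissipative equation is asymptotically complete if every solution is asymptotic to a solution starting in it. We show that a parabolic equation need not have any such set of finite Hausdorff dimension. In particular, exponential attractors cannot in general be chosen with the tracking property. On every domain whose Neumann spectrum has bounded gaps, for instance the three-dimensional cube, we construct a smooth autonomous reaction--diffusion system with the following property: given any set of finite Hausdorff dimension, almost every solution keeps a fixed positive upper mean distance from all solutions starting in that set. The same system has a smooth, invariant, exponentially attracting manifold of dimension five. The condition on the spectrum is necessary and sufficient.
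\end{abstract}

\maketitle
\tableofcontents

\chapter{Introduction}

\section{Motivation}

The long-time behavior of a dissipative parabolic equation in a bounded domain is expected to depend on finitely many parameters. In a weak form this is a theorem: the global attractor has finite dimension. However, attraction only says that a solution is close to some point of the attractor at each large time. To describe the solution by finitely many numbers, one wants a \emph{single} solution, taken from a fixed finite-dimensional family, which follows it forever. This stronger property is called \emph{asymptotic completeness}, \emph{tracking}, or \emph{asymptotic phase}. The main results on it are the following.

\begin{enumerate}[(i)]
\item Foias, Sell and Temam \cite{FST88} defined an \emph{inertial manifold} as a finite-dimensional Lipschitz manifold which is positively invariant and attracts all solutions exponentially. The manifolds obtained from a spectral gap are also asymptotically complete \cite{CFNT89, FSTi89}. Robinson \cite{Rob96} proved this for every inertial manifold whose rate of attraction dominates the backward separation of the solutions on it. Tracking is now often included in the definition, as in \cite{Zel14}.

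\item For special classes of equations the gap condition can be bypassed. See Mallet-Paret and Sell \cite{MS88} for scalar reaction--diffusion equations in the cube, and the recent papers \cite{Kuk26, IM26} for one-dimensional equations and for the Navier--Stokes equations on the sphere. Kuehn and Sulzbach \cite{KS26} obtain tracking in general, but for a modified equation.

\item Eden, Foias, Nicolaenko and Temam \cite{EFNT94} introduced \emph{exponential attractors}. These are compact, positively invariant, exponentially attracting sets of finite fractal dimension. They require no gap, and they are far from unique; see \cite{Zel23}.

\item Langa and Robinson \cite{LR99} proved that every solution can be followed arbitrarily closely by skipping from one solution on the global attractor to another. They also gave a sufficient condition for an invariant exponential attractor to be asymptotically complete.

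\item Eden, Kalantarov and Zelik \cite{EKZ13} constructed abstract parabolic equations whose attractors lie in no finite-dimensional Lipschitz inertial manifold. Kostianko and Zelik \cite{KZ18} did so for reaction--diffusion--advection systems on the circle.
\end{enumerate}

The obstructions in (v) concern the Lipschitz geometry of the attractor. They do not exclude tracking by a fractal set. Thus (i)--(v) leave two questions which, to our knowledge, have not been answered even for abstract semilinear parabolic equations.

\begin{enumerate}[({Q}1)]
\item Does every dissipative parabolic equation have an asymptotically complete exponential attractor, or at least some asymptotically complete set of finite dimension?
\item If there is an inertial manifold in the sense of \cite{FST88}, is there also an asymptotically complete one, possibly of larger dimension?
\end{enumerate}

The difficulty lies in the freedom to enlarge the set. A given attracting manifold can fail to be complete already for a planar ordinary differential equation, but then the whole plane is complete. More generally, a solution with a stable manifold of finite codimension is tracked by any disc that crosses this manifold. For a negative answer one has to control \emph{all} solutions asymptotic to a given one.

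\section{A nontechnical overview of main results}

We answer both questions negatively, within the class of systems
\begin{equation}\label{equ:rd}
u_t=\Delta u+f(x,u),\qquad u(t,x)\in\R^m,\quad x\in\Omega,
\end{equation}
with Neumann or periodic boundary conditions. Here $f$ is smooth, globally Lipschitz and dissipative, and the phase space is $L^2$.

\begin{thmA}\label{thm:A}
Let $\Omega$ be a cube or the standard torus of dimension $d\geq3$. There is a system \eqref{equ:rd} with $m=8$ such that
\begin{enumerate}[$\bullet$]
\item it has a five-dimensional $C^\infty$ inertial manifold in the sense of \cite{FST88};
\item for every set $\mathcal M$ of finite Hausdorff dimension, almost every solution $u$, in the sense of prevalence, satisfies
\[
\limsup_{T\to\infty}\frac1T\int_0^T\|u(t)-v(t)\|\dd t\geq\frac19
\]
for all solutions $v$ with $v(0)\in\mathcal M$.
\end{enumerate}
If $d\leq2$, then every system \eqref{equ:rd} has a finite-dimensional asymptotically complete set.
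\end{thmA}

No invariance, compactness or regularity is required of $\mathcal M$. The last sentence is the classical theory. General domains are treated in Theorems \ref{thm:I}, \ref{thm:II} and Corollary \ref{cor:III}.

\section{The scheme of the construction}

The first component $s$ of our system solves a scalar equation and tends to zero very slowly. It serves as a clock. Two different solutions of this equation, suitably synchronized, approach each other at a finite exponential rate, which can be arbitrarily large. The other components make this difference visible by repeating the following steps on longer and longer time scales.

\begin{enumerate}[({Step} I).]
\item (Erasure) A field $r$ with three components is damped faster than any fixed exponential. Afterwards its initial value cannot compensate for a difference between the clocks.
\item (Writing) One Fourier coefficient of the clock is written into the mean of $r$.
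\item (Transfer) This mean is copied to a component $\rho$, whose mean is then conserved.
\item (Observation) The mean of $\rho$ is the angular velocity of a planar component $\zeta$. After a long time, a tiny difference of velocities gives a difference of order one.
\end{enumerate}

The idea of producing very fast decay by permuting eigenmodes with time-dependent coefficients, and of generating these coefficients by additional equations, is taken from \cite{EKZ13, KZ18}. It goes back to counterexamples in Floquet theory; see \cite{Kuc93}. The permutations are produced by nonlocal operators in \cite{EKZ13} and with advection terms in \cite{KZ18}. Here they have to come from smooth, slowly varying multiplication operators on an arbitrary domain with bounded gaps. This is done in Proposition \ref{prop:erase}.

\section{Structure of this paper}

Chapter \ref{sec:statement} contains the precise statements and Chapter \ref{sec:pre} recalls some linear estimates. Step I is carried out in Chapter \ref{sec:erase}. The system is defined in Chapter \ref{sec:system}, and Steps II--IV are analyzed in Chapter \ref{sec:rigid}. Chapter \ref{sec:dim} contains the dimension count.

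\medskip
\noindent\textbf{Notations}:
\begin{enumerate}[$\bullet$]
\item The volume of $\Omega$ is normalized to one. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$, and $\bar v=\int_\Omega v$.
\item $0=\lambda_1<\lambda_2\leq\cdots$ are the eigenvalues of $-\Delta$, with real orthonormal eigenfunctions $\phi_1=1,\phi_2,\ldots$
\item $H_\lambda=\ker(\Delta+\lambda)$, and $P_\lambda$ is the orthogonal projection onto $H_\lambda$. Thus $P_\lambda=0$ if $\lambda$ is not an eigenvalue.
\item $\e_i$ is the standard basis of $\R^3$, and $E_{ik}$ is the matrix unit sending $\e_k$ to $\e_i$.
\item $\chi\geq0$ is a smooth function supported in $[\frac13,\frac23]$ with $\int\chi=1$.
\item $D:\R\to[0,1]$ is smooth and nondecreasing, $D=0$ on $(-\infty,\frac14]$, and $D=1$ on $[\frac34,\infty)$.
\end{enumerate}

\chapter{Asymptotic incompleteness: statements}\label{sec:statement}

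\section{Set-up}

\begin{enumerate}[({H}1)]
\item (Domain) $\Omega$ is a compact connected smooth Riemannian manifold of positive dimension, with smooth or empty boundary, or a closed rectangular box. The boundary condition is of Neumann type.
\item (Nonlinearity) $f\in C^\infty(\Omega\times\R^m,\R^m)$, all its derivatives of positive order are bounded, and $f(x,u)\cdot u\leq C-c|u|^2$ for some $C,c>0$.
\item (Bounded gaps) $G:=\sup_n(\lambda_{n+1}-\lambda_n)<\infty$.
\end{enumerate}

Under (H1) and (H2), equation \eqref{equ:rd} generates a semiflow $S(t)$ on $X=L^2(\Omega;\R^m)$ with a compact global attractor. Set
\[
\mathfrak d(u_0,v_0)=\limsup_{T\to\infty}\frac1T\int_0^T\|S(t)u_0-S(t)v_0\|\dd t .
\]

\begin{defi}
A set $\mathcal M\subset X$ is \emph{asymptotically complete} if for every $u_0\in X$ there are $v_0\in\mathcal M$ and $a,b\geq0$ such that $\|S(t+a)u_0-S(t+b)v_0\|\to0$ as $t\to\infty$.
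\end{defi}

\begin{defi}
A property holds for \emph{almost every} $u_0\in X$ if there are a Borel set $W$ containing all exceptions and a finite-dimensional subspace each of whose translates meets $W$ in a Lebesgue null set. Such a property is prevalent in the sense of \cite{HSY92}.
\end{defi}

\section{Main results}

\begin{thmI}\label{thm:I}
Assume (H1) and (H3). There is $f$ satisfying (H2), with $m=8$, for which the first component $s$ of $u$ solves a closed equation $s_t=\Delta s-h(s)$ and the following hold.
\begin{enumerate}[(1)]
\item (Inertial manifold) There is a $C^\infty$ Lipschitz graph $\mathcal N$ over a five-dimensional space of constant functions such that $S(t)\mathcal N=\mathcal N$ and, for some $C,c>0$,
\[
\dist(S(t)u_0,\mathcal N)\leq Ce^{-ct}\dist(u_0,\mathcal N),\qquad u_0\in X,\ t\geq0.
\]
\item (Rigidity) There is an open, positively invariant set $\mathcal U\subset X$ which omits at most one point of each line parallel to $(1,0,\ldots,0)$ and has the following property. If $u_0\in\mathcal U$, $\tilde u_0\in X$ and $\mathfrak d(u_0,\tilde u_0)<\frac19$, then there are $a\in\R$ and a sign such that the first components of the two solutions satisfy
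\[
s(t)=\pm\tilde s(t+a)\quad\text{for all large }t.
\]
\end{enumerate}
\end{thmI}

\begin{thmI}[No finite-dimensional tracking]\label{thm:II}
For the system of Theorem \ref{thm:I}, let $\mathcal M\subset X$ have finite Hausdorff dimension. Then for almost every $u_0\in X$,
\[
\mathfrak d(S(a)u_0,S(b)v_0)\geq\tfrac19\quad\text{for all }v_0\in\mathcal M\text{ and }a,b\geq0 .
\]
In particular, no exponential attractor and no inertial manifold of this system is asymptotically complete.
\end{thmI}

\section{Corollary: sharpness}

\begin{corI}\label{cor:III}
Assume (H1). Every system \eqref{equ:rd} satisfying (H2) has an asymptotically complete set of finite Hausdorff dimension if and only if $\sup_n(\lambda_{n+1}-\lambda_n)=\infty$.
\end{corI}

\begin{rmk}
\begin{enumerate}[(a)]
\item The global attractor in Theorem \ref{thm:I} lies in $\mathcal N$. So it has a bi-Lipschitz finite-dimensional projection, and its dynamics is that of a smooth ordinary differential equation. The pathologies of \cite{EKZ13, KZ18} are absent.
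\item Our $f$ is built for the purpose. It depends on $x$ and is not analytic. We make no claim about analytic nonlinearities or the Navier--Stokes equations, nor about covering dimension in place of Hausdorff dimension.
\end{enumerate}
\end{rmk}

Multiplying the metric by a constant amounts to rescaling $t$ and $f$, and does not affect the statements. \emph{We assume from now on that $\lambda_2=1$.}

\chapter{Preliminaries}\label{sec:pre}

\section{Linear heat equations: review}

We use the comparison principle and the following standard facts. All coefficients are bounded.
\begin{enumerate}[({P}1)]
\item If $v_t=\Delta v-c(t,x)v+F$ is a scalar equation and $c(t,x)\geq c_0(t)\geq0$, then
\[
\|v(t')\|_\infty\leq e^{-\int_t^{t'}c_0}\|v(t)\|_\infty+\int_t^{t'}\|F\|_\infty,\qquad t\leq t'.
\]
\item If $v_t=\Delta v+B(t,x)v+F$ is a system and $|B|\leq L$, then $v(t+1)$ is continuous and $\|v(t+1)\|_\infty\leq C_L(\|v(t)\|+\sup_{[t,t+1]}\|F\|_\infty)$.
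\item If $v_t=\Delta v$, then $\bar v$ is constant and $\|v(t)-\bar v\|_\infty\leq Ce^{-t}\|v(0)\|_\infty$.
\end{enumerate}

\section{Dirichlet quotients: review}

The next lemma is classical; compare \cite{BT73, FS84}.

\begin{lem}\label{lem:dir}
Let $z_t=\Delta z+V(t,x)z$, where $V$ is real and bounded and $0\neq z(0)\in H^1$.
\begin{enumerate}[(1)]
\item For all $t\geq0$ we have $z(t)\neq0$, and $q=\|\nabla z\|^2/\|z\|^2$ satisfies
\[
q(t)\leq q(0)+\frac12\int_0^t\|V\|_\infty^2,\qquad
\|z(t)\|\geq\|z(0)\|\exp\Big(-\int_0^t(q+\|V\|_\infty)\Big).
\]
\item If $\|V(t)\|_\infty=O(e^{-t/2})$ and $\|z(t)\|\to0$, then $e^{\lambda t}z(t)\to\varphi$ in $L^2$ for some eigenvalue $\lambda\geq1$ and some $0\neq\varphi\in H_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). As long as $z\neq0$, we have $\frac{\mathrm d}{\mathrm dt}\log\|z\|\geq-q-\|V\|_\infty$ and
\[
\dot q\,\|z\|^2=-2\|(\Delta+q)z\|^2-2\langle Vz,(\Delta+q)z\rangle\leq\tfrac12\|Vz\|^2 .
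\]
Integration gives both bounds, and they prevent $z$ from reaching zero.

(2). By (1), $\nu_0=\sup\{\nu:\|z(t)\|=O(e^{-\nu t})\}$ is finite. Choose $\nu\in(\nu_0,\nu_0+\frac12)$ which is not an eigenvalue. Then $\|Vz\|=O(e^{-\nu t})$, and variation of constants gives
\[
z(t)=\sum_{\lambda<\nu}e^{-\lambda t}\varphi_\lambda+O(e^{-\nu t}),\qquad\varphi_\lambda\in H_\lambda .
\]
Some $\varphi_\lambda$ is nonzero because $\nu>\nu_0$, and $\varphi_0=0$ because $z\to0$. Take the first nonzero term.
\end{proof}

\chapter{Fast decay under slowly varying potentials}\label{sec:erase}

From here until Chapter \ref{sec:dim} we assume (H1) and (H3). The aim of this chapter is the following result.

\begin{prop}[Erasure]\label{prop:erase}
Let $\Lambda,b>0$. There are $\tau_*>0$, a compact set $J\subset(0,1)$, a smooth function $\delta:\R\to[0,1]$ supported in $J$, and smooth real $3\times3$ matrix functions $A_\tau(\theta,x)$, $\tau\geq\tau_*$, supported in $J\times\Omega$, with the following properties.
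\begin{enumerate}[(1)]
\item $\sup_\tau\|A_\tau\|_{C^k(\R\times\Omega)}<\infty$ for every $k$.
\item If $\tau\geq\tau_*$ and $|B(t,x)|\leq e^{-b\tau}$, then every solution of
\begin{equation}\label{equ:erase}
r_t=\Delta r-G\,D(\delta(t/\tau))E_{11}r+\tau^{-1}A_\tau(t/\tau,x)r+B(t,x)r
\end{equation}
satisfies $\|r(\tau)\|\leq e^{-\Lambda\tau}\|r(0)\|$.
\end{enumerate}
\end{prop}

\section{Resonant parts of multiplication operators}

For real $a\in C^\infty(\Omega)$ and $\mu\geq0$, put
\[
M_\mu(a)=\sum_\lambda P_\lambda\,a\,P_{\lambda+\mu}.
\]
This operator on $L^2(\Omega)$ has norm at most $\|a\|_\infty$. Let $\mathcal R$ be the unital real algebra generated by the symmetric operators $M_0(a)$. Its elements preserve every $H_\lambda$. Recall that, by unique continuation, an element of $H_\lambda$ which vanishes on a nonempty open set is zero.

\begin{lem}\label{lem:alg}
For every $R\geq0$, the restriction of $\mathcal R$ to $\bigoplus_{\lambda\leq R}H_\lambda$ is $\bigoplus_{\lambda\leq R}\operatorname{End}(H_\lambda)$.
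\end{lem}

\begin{proof}
The restricted algebra is unital and closed under adjoints, so it equals its double commutant. It suffices to show that its commutant is spanned by the $P_\lambda$. These projections belong to the commutant. Hence we need only consider a nonzero element $Y$ of the commutant with $Y=P_{\lambda'}YP_\lambda$.

For $\phi\in H_\lambda$ and $\psi\in H_{\lambda'}$, the relation $\langle YM_0(a)\phi,\psi\rangle=\langle M_0(a)Y\phi,\psi\rangle$ holds for all $a$. Therefore
\begin{equation}\label{equ:point}
\phi\cdot Y^*\psi=Y\phi\cdot\psi\quad\text{pointwise}.
\end{equation}
Take unit singular vectors, $Y\phi_*=c\psi_*$ and $Y^*\psi_*=c\phi_*$ with $c>0$. Then \eqref{equ:point} gives $\phi_*^2=\psi_*^2$. On a ball where $\phi_*$ has no zero, $\psi_*=\pm\phi_*$ with a fixed sign. Applying $\Delta$ gives $\lambda=\lambda'$, and then $\psi_*=\pm\phi_*$ everywhere. Now \eqref{equ:point} with $\psi=\psi_*$ shows that $Y\phi=\pm c\phi$ on the ball, and hence everywhere. So $Y=\pm cP_\lambda$.
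\end{proof}

On $L^2(\Omega;\R^3)$ let $\mathcal L_\mu=-\Delta+\mu E_{11}$. It is diagonal in the basis $e_{n,i}=\phi_n\e_i$. Let $\Pi_\nu$ be its eigenprojections. For $i\neq k$, the \emph{resonant part} of $aE_{ik}$ is
\[
Z=\sum_\nu\Pi_\nu\,aE_{ik}\,\Pi_\nu .
\]
If $\{k,l\}=\{2,3\}$, the resonant parts of $aE_{1k}$, $aE_{k1}$, $aE_{kl}$ are respectively
\[
M_\mu(a)E_{1k},\qquad M_\mu(a)^*E_{k1},\qquad M_0(a)E_{kl}.
\]
Each $Z$ commutes with $\mathcal L_\mu$, and $Z^2=0$. Hence the finite products of the operators $I+Z$ form a group $\Gamma_\mu$, which is closed under adjoints.

\begin{lem}[Transpositions]\label{lem:swap}
Let $k\in\{2,3\}$, $\lambda_{n'}=\lambda_n+\mu$ and $R\geq\lambda_{n'}$. There is $U\in\Gamma_\mu$ with $Ue_{n',k}=e_{n,1}$ and $Ue_{n,1}=-e_{n',k}$ which fixes every other $e_{j,i}$ with $\lambda_j\leq R$.
\end{lem}

\begin{proof}
For $\{k,l\}=\{2,3\}$ and bounded operators $Y,Y'$ on $L^2(\Omega)$, we have the usual commutator identity for elementary matrices,
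\[
(I+YE_{1k})(I+Y'E_{kl})(I-YE_{1k})(I-Y'E_{kl})=I+YY'E_{1l}.
\]
Also $(I+YE_{1k})(I+Y'E_{1k})=I+(Y+Y')E_{1k}$. By induction on the length of monomials, $I+M_\mu(a)QE_{1k}\in\Gamma_\mu$ for all $a$, all $Q\in\mathcal R$ and both values of $k$.

By Lemma \ref{lem:alg}, choose $Q$ which fixes $\phi_{n'}$ and annihilates every other $\phi_j$ with $\lambda_j\leq R+\mu$. The map $a\mapsto P_{\lambda_n}(a\phi_{n'})$ is onto $H_{\lambda_n}$. Indeed, if $\psi\in H_{\lambda_n}$ is orthogonal to its range, then $\psi\phi_{n'}=0$, so $\psi=0$. Choose $a$ with $P_{\lambda_n}(a\phi_{n'})=\phi_n$ and put $Y=M_\mu(a)Q$.

Among the $\phi_j$ with $\lambda_j\leq R+\mu$, the operator $Y$ sends $\phi_{n'}$ to $\phi_n$ and annihilates the others. Since $Y^*H_\lambda\subset H_{\lambda+\mu}$, it follows that among the $\phi_j$ with $\lambda_j\leq R$, the operator $Y^*$ sends $\phi_n$ to $\phi_{n'}$ and annihilates the others. Hence
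\[
U=(I+YE_{1k})(I-Y^*E_{k1})(I+YE_{1k})
\]
has the required properties.
\end{proof}

\section{Realization of one factor}

\begin{lem}\label{lem:step}
Let $Z$ be the resonant part of $aE_{ik}$, $i\neq k$, and let $K>0$. There is a real polynomial $\wp$ such that, for $T\geq1$ and
\[
c_T(t)=\wp(\partial_t)\big[T^{-1}\chi(t/T)\big],
\]
the solution operator $W_T$ of $r_t=-\mathcal L_\mu r+c_T(t)aE_{ik}r$ over $[0,T]$ satisfies
\[
\|W_T-e^{-T\mathcal L_\mu}(I+Z)\|\leq Ce^{-KT/3},
\]
with $C$ independent of $T$.
\end{lem}

\begin{proof}
The $k$th component is not affected by the coupling. So we have exactly
\[
W_T=e^{-T\mathcal L_\mu}+\int_0^Tc_T(t)\,e^{-(T-t)\mathcal L_\mu}aE_{ik}\,e^{-t\mathcal L_\mu}\dd t .
\]
Choose $\wp$ with $\wp(0)=1$ and $\wp(\nu-\nu')=0$ for all distinct eigenvalues $\nu,\nu'\leq K$ of $\mathcal L_\mu$. For eigenvalues $\nu,\nu'\leq K$, integration by parts gives
\[
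\int_0^Tc_T(t)e^{(\nu'-\nu)t}\dd t=\wp(\nu-\nu')\int_0^TT^{-1}\chi(t/T)e^{(\nu'-\nu)t}\dd t
=\begin{cases}1,&\nu=\nu',\\0,&\nu\neq\nu'.\end{cases}
\]
Let $\Pi=\sum_{\nu\leq K}\Pi_\nu$ and $\mathcal E=W_T-e^{-T\mathcal L_\mu}(I+Z)$. Then $\Pi\mathcal E\Pi=0$. The function $c_T$ is supported in $[T/3,2T/3]$ and $\int|c_T|\leq C$. Thus $\mathcal E(I-\Pi)$ and $(I-\Pi)\mathcal E$ have norm at most $Ce^{-KT/3}$.
\end{proof}

\section{Proof of Proposition \ref{prop:erase}}

\emph{(Step 1). The permutation.} Choose $N$ with $\lambda_{N+1}\geq3(\Lambda+2)$, and let $\mathcal I=\{1,\ldots,2N\}\times\{1,2,3\}$. Join $(n,1)$ to $(n,2)$ and $(n,3)$, and also to $(n+1,2)$ if $n<2N$. This graph is connected, so the transpositions along its edges generate all permutations of $\mathcal I$. Write the permutation $\varpi$ that exchanges $(n,i)$ and $(n+N,i)$, $n\leq N$, as a product of them.

By Lemma \ref{lem:swap} with $R=\lambda_{2N}$, each of these transpositions is realized on $\{e_\iota\}_{\iota\in\mathcal I}$, up to signs, by an element of some $\Gamma_\mu$. Here $\mu=0$ or $\mu=\lambda_{n+1}-\lambda_n$, so $0\leq\mu\leq G$. Write this element as a product of factors $I+Z$, and call the list of its factors a \emph{block}. We assign one time step to each factor. We also insert an idle step before the first block, between consecutive blocks, and after the last block. The total number $L$ of steps depends only on $\Omega$ and $\Lambda$.

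\emph{(Step 2). The case $B=0$.} Divide $[\tau/3,2\tau/3]$ into $L$ steps of length $T=\tau/(3L)$. Choose $\delta$, independently of $\tau$, so that it vanishes outside $[\frac13,\frac23]$ and is constant on each block, with $G\,D(\delta)=\mu$ there. It changes only during the idle steps. On the step assigned to $I+Z$, use the coupling of Lemma \ref{lem:step} with $K=9L(\Lambda+2)$. Use no coupling elsewhere. Since
\[
c_T(t)=T^{-1}\big[\wp(T^{-1}\partial)\chi\big](t/T),
\]
the total coupling has the form $\tau^{-1}A_\tau(t/\tau,x)$, and (1) holds.

Let $W$ be the solution operator over $[\tau/3,2\tau/3]$. Let $W_0$ be obtained from it by replacing each $W_T$ with $e^{-T\mathcal L_\mu}(I+Z)$. All factors are bounded uniformly in $\tau$, so
\[
\|W_0\|\leq C,\qquad\|W-W_0\|\leq Ce^{-KT/3}=Ce^{-(\Lambda+2)\tau}.
\]
Within a block the operators $e^{-T\mathcal L_\mu}$ commute with all factors $I+Z$. The idle steps are diagonal in the basis $e_{n,i}$. Hence $W_0e_\iota$ is a multiple of $e_{\varpi(\iota)}$ for each $\iota\in\mathcal I$. If $P$ is the orthogonal projection onto the span of the $e_{n,i}$ with $n\leq N$, this gives $PW_0P=0$. Consequently
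\[
\|e^{\tau\Delta/3}W_0e^{\tau\Delta/3}\|\leq2\|W_0\|e^{-\lambda_{N+1}\tau/3}.
\]
So for large $\tau$, the solution operator over $[0,\tau]$ has norm at most $e^{-(\Lambda+1)\tau}$.

\emph{(Step 3). The perturbation.} Fix an integer $n>(\Lambda+1)/b$, and repeat the construction of Step 2 on $n$ consecutive intervals of length $\tau/n$. The resulting equation is again of the form \eqref{equ:erase} with $B=0$, and (1) still holds. The time integral of the sup norm of the coupling is bounded uniformly in $\tau$. By the energy estimate, so are all solution operators over subintervals of $[0,\tau]$, with or without $B$. By Duhamel's formula, the perturbed operator over one repetition has norm at most
\[
e^{-(\Lambda+1)\tau/n}+C\tau e^{-b\tau}\leq e^{-\Lambda\tau/n}
\]
for large $\tau$. Multiplying these $n$ bounds gives (2). \qed

\chapter{The system and its inertial manifold: proof of Theorem \ref{thm:I} (1)}\label{sec:system}

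\section{The equations}

Put $\gamma=1/100$. Let $\ell:\R\to\R$ be smooth and odd, with $0\leq\ell'\leq1$, $\ell(y)=y$ on $[-2,2]$, and $\ell$ constant on $[3,\infty)$. Put $g(y)=\frac14(y-\ell(y))$. Then $|\ell|\leq3$, $g=0$ on $[-2,2]$, and
\begin{equation}\label{equ:slope}
c\leq(c\ell+g)'\leq\tfrac14\quad\text{whenever }0\leq c\leq\tfrac14 .
\end{equation}
On $\R^3$ and on $\mathbb C=\R^2$, the maps $\ell$ and $g$ act on each real coordinate.

The unknown is $u=(s,p,r,\rho,\zeta)\in\R\times\R\times\R^3\times\R\times\mathbb C$, and the system is
\begin{equation}\label{equ:system}
\begin{cases}
s_t=\Delta s-h(s),\\
p_t=\Delta p+\alpha(s)-\beta(s)\ell(p)-g(p),\\
r_t=\Delta r-\gamma r+\big[A(s,x)-G\,D(p)E_{11}\big]\ell(r)+w(s,x)\e_2,\\
\rho_t=\Delta\rho-\frac14D(-p)\ell(\rho)+\kappa(s)\ell(r_2)-g(\rho),\\
\zeta_t=\Delta\zeta+i\gamma\,\ell(\rho)\ell(\zeta)-\beta(s)(\ell(\zeta)-1)-g(\zeta).
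\end{cases}
\end{equation}
The component $p$ switches the two dampings of order one on and off. It is needed because a smooth function of $s$ cannot keep oscillating with fixed amplitude as $s\to0$.

\section{Choice of coefficients}

The coefficients depend on sequences $b_j>0$ and $\tau_0<\tau_1<\cdots$, chosen below. For $j\geq1$, let $\delta_j$, $A_{j,\tau}$, $J_j$ be given by Proposition \ref{prop:erase} with $\Lambda=j$ and $b=b_j/2$. Fix integers $n_j\geq2$ taking every value infinitely often. Fix a smooth $\chi_0:\R\to[0,1]$, supported in $[\frac14,\frac34]$ and equal to $1$ on $[\frac13,\frac23]$.

\emph{(The clock).} For $j\geq1$ and $5j\leq\xi\leq5j+5$, put
\[
v(\xi)=\tau_{j-1}^{-1}+(\tau_j^{-1}-\tau_{j-1}^{-1})D(2(\xi-5j)).
\]
Set $h(s)=s^2v(1/s)$ for $0<s\leq\frac15$. Let $\dot\sigma=-h(\sigma)$ and $\sigma(0)=\frac15$, so that $\xi=1/\sigma$ solves $\dot\xi=v(\xi)$. Define $t_j$ by $\xi(t_j)=5j+1$, and put $t_{j,k}=t_j+k\tau_j$. Then
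\[
\xi(t)=5j+1+\theta,\qquad\theta:=(t-t_j)/\tau_j\in[-\tfrac12,4].
\]

\emph{(The other coefficients).} For a function $F(s,x)$, write $F^\circ(t,x)=F(\sigma(t),x)$. We define $\alpha,\beta,\kappa,A$ and an auxiliary function $\Phi$ by prescribing these values. On $[t_j,t_{j,4}]$, with $\theta$ as above, set
\begin{equation}\label{equ:coef}
\begin{aligned}
\delta(t)&=-\chi_0(\theta)+\delta_j(\theta-2),&\alpha^\circ&=\dot\delta,\\
\kappa^\circ&=e^{-\gamma\tau_j}\chi(t-t_{j,1}),&\beta^\circ&=b_j\chi(\theta-1),\\
A^\circ&=\tau_j^{-1}A_{j,\tau_j}(\theta-2,x),\qquad&\Phi^\circ&=e^{-\tau_j}\chi(t-t_{j,3})\phi_{n_j}(x).
\end{aligned}
\end{equation}
All these functions are zero at other times. We extend $\alpha,\beta,\kappa,A,\Phi$ evenly in $s$, and by zero for $s=0$ and $|s|\geq\frac15$.

\emph{(Choice of constants).} Put $\varepsilon_j=2^{-j}/1000$. First choose $b_j$ with $b_j\|\chi\|_{C^j}\leq\varepsilon_j$. Then choose $\tau_0\geq10$ and $\tau_1,\tau_2,\ldots$ successively, so large that for all $j\geq1$:
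\begin{enumerate}[(a)]
\item Proposition \ref{prop:erase} applies to $\delta_j,A_{j,\tau}$ with $\tau=\tau_j$, and $\tau_j\dist(J_j,\{0,1\})\geq1$;
\item $\tau_j\geq e^{\tau_{j-1}}$ and $b_j\tau_j\geq j$;
\item as functions of $(\xi,x)\in[5j,5j+5]\times\Omega$, each of $v,\alpha,\beta,\kappa,A,\Phi$ has $C^j$ norm at most $\varepsilon_j$.
\end{enumerate}
Condition (c) can be met. For $v$ the norm is $O(\tau_{j-1}^{-1})$. For $\alpha$ and $A$ it is $O(\tau_j^{-1})$, by Proposition \ref{prop:erase} (1). For $\kappa$ and $\Phi$ it is $O(\tau_j^je^{-\gamma\tau_j})$. The constants depend on $j$, but not on the sequence $\tau_0,\tau_1,\ldots$

The waiting time $t_j-t_{j-1,4}$ lies between $\tau_j/2$ and $\tau_j$. By (b) and induction,
\begin{equation}\label{equ:times}
\tau_j/2\leq t_j\leq2\tau_j .
\end{equation}

By (c), every derivative of the listed functions decays exponentially in $\xi$. Since $\partial_s=-\xi^2\partial_\xi$, the functions $h,\alpha,\beta,\kappa,A,\Phi$ are smooth and flat at $s=0$. Moreover,
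\[
0\leq\beta\leq\tfrac14,\qquad|A|\leq\gamma/2,\qquad|h'|\leq\tfrac18\ \text{ on }[0,\tfrac15].
\]
Extend $h$ to a smooth odd function with $h>0$ on $(0,\infty)$, $|h'|\leq\frac14$, and $h'=\frac18$ for large $|s|$. Finally, set
\begin{equation}\label{equ:w}
w=-h\,\partial_s\Phi-\Delta_x\Phi+\gamma\Phi .
\end{equation}
This function is even in $s$, and on $[t_j,t_{j,4}]$ we have
\begin{equation}\label{equ:wt}
w^\circ=e^{-\tau_j}\psi_{n_j}(t-t_{j,3})\phi_{n_j}(x),\qquad\psi_n:=\chi'+(\lambda_n+\gamma)\chi .
\end{equation}

Each real component of the nonlinearity in \eqref{equ:system} is a negative multiple of the corresponding unknown, plus a function that is bounded with all its derivatives. So (H2) holds, and every solution is bounded in the sup norm for $t\geq1$. Changing the sign of $s$ takes solutions to solutions.

\section{The invariant graph}

Define
\[
\mathcal N=\{(s,p,\Phi(s,\cdot)\e_2,\rho,\zeta):s,p,\rho\in\R,\ \zeta\in\mathbb C\}.
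\]
In the variable $s$, the support of $\Phi$ is disjoint from those of $A$ and $\kappa$, apart from $s=0$, where all three vanish. Hence
\begin{equation}\label{equ:disjoint}
A(s,x)\,\ell(\Phi(s,x)\e_2)=0,\qquad\kappa(s)\,\ell(\Phi(s,x))=0 .
\end{equation}
By \eqref{equ:w} and \eqref{equ:disjoint}, if $s(t)$ is constant in space and $\dot s=-h(s)$, then $r=\Phi(s,\cdot)\e_2$ solves the third equation. The other equations reduce on $\mathcal N$ to a globally Lipschitz ordinary differential equation. Thus $S(t)\mathcal N=\mathcal N$.

The map $\mathcal Pu=(\bar s,\bar p,\Phi(\bar s,\cdot)\e_2,\bar\rho,\bar\zeta)$ is a Lipschitz retraction of $X$ onto $\mathcal N$. So $\|u-\mathcal Pu\|$ is comparable to $\dist(u,\mathcal N)$. Along a solution, let $d_s,d_p,d_r,d_\rho,d_\zeta$ be the norms of the five components of $u-\mathcal Pu$. We claim that for almost every $t>0$,
\begin{equation}\label{equ:attract}
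\begin{gathered}
\dot d_s\leq-\tfrac34d_s,\qquad\dot d_p\leq-\tfrac12d_p+Cd_s,\qquad\dot d_r\leq-\tfrac\gamma2d_r+Cd_s,\\
\dot d_\rho\leq-\tfrac12d_\rho+C(d_s+d_p+d_r),\qquad\dot d_\zeta\leq-\tfrac12d_\zeta+C(d_s+d_\rho).
\end{gathered}
\end{equation}

For $y=s,p,\rho,\zeta$, test the equation with $y-\bar y$. The value of its nonlinearity at $\mathcal Pu$ is constant in space, by \eqref{equ:disjoint}, and may be subtracted. The nonlinearity has Lipschitz constant at most $\frac14+3\gamma<\frac12$ in $y$ itself, and at most $\frac14$ if $y=s$. The inequality $\|\nabla y\|\geq\|y-\bar y\|$ now gives these four estimates.

For $r$, put $r^*=\Phi(\bar s,\cdot)\e_2$. Since $\frac{\mathrm d}{\mathrm dt}\bar s=-h(\bar s)+O(d_s)$, equations \eqref{equ:w} and \eqref{equ:disjoint} give, in $L^2$,
\[
(\partial_t-\Delta+\gamma)(r-r^*)=A(\bar s,x)(\ell(r)-\ell(r^*))-G\,D(p)\ell(r_1)\e_1+O(d_s).
\]
Test with $r-r^*$, and use $|A|\leq\gamma/2$, $r_1^*=0$ and $\ell(r_1)r_1\geq0$. This proves \eqref{equ:attract}.

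The system \eqref{equ:attract} is triangular. It yields $\|(u-\mathcal Pu)(t)\|\leq Ce^{-\gamma t/2}\|u_0-\mathcal Pu_0\|$, and Theorem \ref{thm:I} (1) follows. \qed

\chapter{Rigidity of asymptotic classes: proof of Theorem \ref{thm:I} (2)}\label{sec:rigid}

In this chapter constants may depend on the solutions considered, but not on $t$ or $j$.

\section{The clock}

Let $\mathcal U$ be the set of $u_0$ for which $s(t,\cdot)$ has no zero for some $t\geq1$. As $\Omega$ is connected and $h(0)=0$, the component $s$ then keeps a strict sign at all later times. So $\mathcal U$ is positively invariant, and it is open by (P2).

\begin{lem}\label{lem:clock}
\begin{enumerate}[(1)]
\item If $u_0\notin\mathcal U$, then $\|s(t)\|_\infty=O(e^{-3t/4})$. Each line parallel to $(1,0,\ldots,0)$ contains at most one such point.
\item If $s$ is eventually positive, then $s(t,x)=\sigma(t+a+\vartheta(t,x))$ for large $t$, where $a\in\R$ and $\|\vartheta(t)\|_\infty=O(e^{-t/2})$.
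\end{enumerate}
\end{lem}

\begin{proof}
On $[t-1,t]$, compare $s$ with the spatially constant solution starting from $\bar s(t-1)$. By (P2) and \eqref{equ:attract},
\begin{equation}\label{equ:osc}
\osc s(t):=\max s(t)-\min s(t)=O(e^{-3t/4}).
\end{equation}
This gives the first assertion of (1). If two initial values of $s$ differ by a constant $c>0$, the solutions differ pointwise by at least $ce^{-t/4}$, since $|h'|\leq\frac14$. So they cannot both be $O(e^{-3t/4})$.

For (2), note that $\sigma$ extends to a decreasing bijection $\R\to(0,\infty)$, and
\begin{equation}\label{equ:logder}
|\ddot\sigma/\dot\sigma|=|h'(\sigma)|\leq\tfrac14 .
\end{equation}
Write $s=\sigma(t+y(t,x))$. By comparison with time translates of $\sigma$, the intervals $[\min y(t),\max y(t)]$ are nested. By \eqref{equ:logder}, $|\dot\sigma(t)|\geq ce^{-t/4}$ for $t\geq0$. Hence \eqref{equ:osc} shows that their lengths are $O(e^{-t/2})$. Let $a$ be their common point.
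\end{proof}

We call a solution, defined for large $t$, \emph{normalized} if $s=\sigma(t+\vartheta)$ with $\|\vartheta(t)\|_\infty=O(e^{-t/2})$. Every solution starting in $\mathcal U$ becomes normalized after a time shift and possibly a change of the sign of $s$.

\begin{lem}\label{lem:diff}
For two normalized solutions, either $s(t)=\tilde s(t)$ for all large $t$, or
\[
e^{\lambda t}(\vartheta-\tilde\vartheta)(t)\to\varphi\quad\text{in }L^2
\]
for some eigenvalue $\lambda\geq1$ and some $0\neq\varphi\in H_\lambda$.
\end{lem}

\begin{proof}
Put $z=(s-\tilde s)/\dot\sigma(t)$. By \eqref{equ:logder}, $z=(\vartheta-\tilde\vartheta)(1+O(e^{-t/2}))$ pointwise. In particular $z\to0$. Furthermore $z_t=\Delta z+Vz$, where
\[
V=h'(\sigma(t))-\int_0^1h'(\tilde s+y(s-\tilde s))\dd y=O(e^{-t/2}).
\]
Apply Lemma \ref{lem:dir} (2).
\end{proof}

\section{One stage of a normalized solution}

Fix a normalized solution. For each coefficient $F\in\{\alpha,\beta,\kappa,A,w\}$,
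\begin{equation}\label{equ:close}
F(s(t,x),x)=F^\circ(t+\vartheta,x)=F^\circ(t,x)+O(e^{-t/2}).
\end{equation}
For large $t$ we have $|\vartheta|<\frac14$. Then $F(s,x)$ vanishes \emph{identically} whenever $t$ is at distance at least $\frac14$ from the time support of $F^\circ$. Define
\[
m_j=e^{\gamma(t_{j,3}+1)}\,\bar r_2(t_{j,3}+1),\qquad\omega_j=\bar\rho(t_{j,1}+1).
\]

\begin{lem}\label{lem:stage}
As $j\to\infty$, the following hold.
\begin{enumerate}[(1)]
\item (Switch) $\|p(t)-\delta(t)\|_\infty\leq Ce^{-b_j\tau_j}$ for all $t\geq t_{j,2}$. In particular $\|p(t)-\delta(t)\|_\infty\to0$.
\item (Erasure and writing)
\[
m_j=e^{-\tau_j}\int_{t_{j,3}}^{t_{j,3}+1}\!\int_\Omega e^{\gamma t}\,\psi_{n_j}(t+\vartheta-t_{j,3})\,\phi_{n_j}\dd x\dd t+O(e^{-(j-1)\tau_j}).
\]
\item (Transfer) $\omega_j=O(e^{-\gamma\tau_j})$ and $\omega_j=k_j\big(m_{j-1}+O(e^{-\tau_j/25})\big)$, where the numbers $k_j\geq ce^{-\tau_j/25}$ do not depend on the solution.
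\item (Observation) $\|\zeta(t)-e^{i\gamma\omega_jt}\|_\infty\to0$ uniformly for $t\in[t_{j,2},t_{j+1}]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). We have $g(\delta)=0$, and $\beta(s)\ell(\delta)=0$ for large $t$. By \eqref{equ:slope} and \eqref{equ:close}, the function $y=p-\delta$ satisfies
\[
y_t=\Delta y-c(t,x)y+O(e^{-t/2}),\qquad c\geq\beta(s)\geq\max\{0,\beta^\circ-Ce^{-t/2}\}.
\]
The integral of $\beta^\circ$ over $[t_{j,1},t_{j,2}]$ is $b_j\tau_j$. Apply (P1) from the time $t_{j,1}\geq\tau_j$, and recall that $b_j\leq\frac12$ and $b_j\tau_j\geq j$.

(2). By \eqref{equ:attract} and $s\to0$, we have $\|r(t)\|\to0$. Also $w(s,x)\to0$ uniformly. So (P2) gives $\|r(t)\|_\infty\to0$, and $\ell(r)=r$ for large $t$.

On $[t_{j,2},t_{j,3}]$ we have $w(s,x)=0$. There $e^{\gamma t}r$ solves a time translate of \eqref{equ:erase}, with $\delta_j$, $A_{j,\tau_j}$ and
\[
B=A(s,x)-A^\circ-G\,(D(p)-D(\delta))E_{11}.
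\]
By (1) and \eqref{equ:close}, $|B|\leq Ce^{-b_j\tau_j}\leq e^{-b_j\tau_j/2}$ for large $j$. Proposition \ref{prop:erase} gives $\|r(t_{j,3})\|\leq Ce^{-j\tau_j}$.

On $[t_{j,3},t_{j+1,2}]$ we have $A(s,x)=0$, by (a). Therefore
\begin{equation}\label{equ:r2}
(\partial_t-\Delta)(e^{\gamma t}r_2)=e^{\gamma t}w(s,x)
\end{equation}
on that interval. Integrate over $[t_{j,3},t_{j,3}+1]\times\Omega$, and use \eqref{equ:wt} and $\gamma t_{j,3}\leq\tau_j$.

(3). On $[t_j,t_{j,1}]$ we have $\kappa(s)=0$. On the middle third of this interval $\delta=-1$, so $D(-p)=1$ by (1), and $\rho_t=\Delta\rho-\rho/4$. By (P1),
\begin{equation}\label{equ:clear}
\|\rho(t_{j,1})\|_\infty\leq Ce^{-\tau_j/12}.
\end{equation}
On $[t_{j,1},t_{j+1}]$ we have $\delta\geq0$, so $D(-p)=0$. The source $\kappa(s)r_2$ is $O(e^{-\gamma\tau_j})$, and it vanishes after $t_{j,1}+1$. Using (P1) again, we get
\begin{equation}\label{equ:rho}
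\|\rho(t)\|_\infty\leq Ce^{-\gamma\tau_j},\qquad\rho_t=\Delta\rho+\kappa(s)r_2\qquad\text{on }[t_{j,1},t_{j+1}].
\end{equation}

By \eqref{equ:r2}, $e^{\gamma t}r_2$ solves the heat equation on $[t_{j-1,3}+1,t_{j,2}]$, with mean $m_{j-1}$ and sup norm $O(e^{\tau_{j-1}})$. Since $\tau_j\geq e^{\tau_{j-1}}$, (P3) shows that $e^{\gamma t}r_2=m_{j-1}+O(e^{-\tau_j/2})$ on $[t_{j,1},t_{j,1}+1]$. On this interval also $\vartheta=O(e^{-\tau_j/2})$. Integrating \eqref{equ:rho} gives
\[
\omega_j=\bar\rho(t_{j,1})+k_j\big(m_{j-1}+O(e^{-\tau_j/4})\big),\qquad
k_j=e^{-\gamma(\tau_j+t_{j,1})}\int_0^1\chi(t)e^{-\gamma t}\dd t .
\]
By \eqref{equ:times}, $k_j\geq ce^{-4\gamma\tau_j}=ce^{-\tau_j/25}$. Now use \eqref{equ:clear} and $\frac1{12}>\frac2{25}$.

(4). On $[t_{j,1},t_{j,2}]$, the real and imaginary parts of $\zeta-1$ satisfy equations of the form
\[
y_t=\Delta y-c(t,x)y+O(e^{-\gamma\tau_j}),\qquad c\geq\beta(s),
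\]
by \eqref{equ:slope} and \eqref{equ:rho}. Thus $\|\zeta(t_{j,2})-1\|_\infty\leq Ce^{-b_j\tau_j}+C\tau_je^{-\gamma\tau_j}\to0$.

On $[t_{j,2},t_{j+1}]$ we have $\beta(s)=0$. The linear equation $\zeta_t=\Delta\zeta+i\gamma\rho\zeta$ does not increase the sup norm, because $|\zeta|^2$ is a subsolution of the heat equation. Its solution starting from $\zeta(t_{j,2})$ therefore stays in $\{|\zeta|<2\}$, and coincides with our $\zeta$. By \eqref{equ:rho} and (P3),
\[
\int_{t_{j,2}}^{t_{j+1}}\|\rho(t)-\omega_j\|_\infty\dd t\to0 .
\]
Duhamel's formula gives $\zeta=e^{i\gamma\omega_j(t-t_{j,2})}+o(1)$ uniformly. Finally, $\omega_jt_{j,2}\to0$ by (3).
\end{proof}

\section{Comparison of two solutions}

Let $u_0\in\mathcal U$ and $\tilde u_0\in X$. The properties of $\mathcal U$ stated in Theorem \ref{thm:I} (2), other than rigidity, have been proved above.

\emph{Case (1): $\tilde u_0\notin\mathcal U$.} By Lemma \ref{lem:clock} (1) and $\alpha(0)=0$,
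\[
\frac{\mathrm d}{\mathrm dt}\|\tilde p\|\leq\|\alpha(\tilde s)\|=O(e^{-3t/4}).
\]
So $\|\tilde p(t)\|$ has a limit $c_*$. By Lemma \ref{lem:stage} (1), $\|p(t)\|=|\delta(t+a)|+o(1)$ for some $a$. Now $\delta=0$ on $[t_j-\tau_j/3,t_j]$ and $\delta=-1$ on $[t_j+\tau_j/3,t_j+2\tau_j/3]$. For large $j$, both intervals, shifted by $-a$, lie in $[0,3\tau_j]$. Hence
\[
\mathfrak d(u_0,\tilde u_0)\geq\tfrac19(c_*+|1-c_*|)\geq\tfrac19 .
\]

\emph{Case (2): $\tilde u_0\in\mathcal U$.} Normalize both solutions. If their first components then agree for large $t$, the conclusion of Theorem \ref{thm:I} (2) holds. Otherwise take $\lambda$ and $\varphi$ from Lemma \ref{lem:diff}, and choose $n$ with $\lambda_n=\lambda$ and $\langle\varphi,\phi_n\rangle\neq0$. Let $j\to\infty$ through the indices with $n_j=n$. By Lemma \ref{lem:stage} (2) and the mean value theorem,
\[
m_j-\tilde m_j=e^{-\tau_j-(\lambda-\gamma)t_{j,3}}\big(c_\lambda\langle\varphi,\phi_n\rangle+o(1)\big)+O(e^{-(j-1)\tau_j}),
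\]
where
\[
c_\lambda=\int_0^1\psi_n'(t)e^{-(\lambda-\gamma)t}\dd t=2\lambda(\lambda-\gamma)\int_0^1\chi(t)e^{-(\lambda-\gamma)t}\dd t>0 .
\]
Since $t_{j,3}\leq5\tau_j$ and $\lambda$ is fixed, the first term dominates, and
\[
|m_j-\tilde m_j|\geq ce^{-(5\lambda+1)\tau_j}\geq c\,\tau_{j+1}^{-(5\lambda+1)} .
\]
By Lemma \ref{lem:stage} (3), $|\omega_{j+1}-\tilde\omega_{j+1}|\geq e^{-\tau_{j+1}/2}$ for large such $j$. Writing $l=j+1$ and using $\tau_{l+1}\geq e^{\tau_l}$, we obtain
\begin{equation}\label{equ:turns}
|\omega_l-\tilde\omega_l|\,\tau_{l+1}\to\infty .
\end{equation}

Now return to the original solutions. The time shifts are fixed and $\omega_l,\tilde\omega_l\to0$. So Lemma \ref{lem:stage} (4) and \eqref{equ:times} give
\[
\|\zeta(t)-\tilde\zeta(t)\|=|e^{i\gamma(\omega_l-\tilde\omega_l)t}-1|+o(1)
\]
uniformly on $[5\tau_l,\tau_{l+1}/3]$. By \eqref{equ:turns} and $\tau_l/\tau_{l+1}\to0$, the mean of the left side over $[0,\tau_{l+1}/3]$ tends to $\frac1{2\pi}\int_0^{2\pi}|e^{iy}-1|\dd y=4/\pi$. Thus $\mathfrak d(u_0,\tilde u_0)\geq4/\pi>\frac19$. This proves Theorem \ref{thm:I} (2). \qed

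\chapter{Sets of finite dimension: proof of Theorem \ref{thm:II} and Corollary \ref{cor:III}}\label{sec:dim}

\begin{proof}[Proof of Theorem \ref{thm:II}]
Let $S_1(t)$ be the semiflow of $s_t=\Delta s-h(s)$ on $L^2(\Omega)$. Let $\mathcal M_1$ be the set of first components of the points of $\mathcal M$, and let $d=\dim_H\mathcal M$. By parabolic smoothing, $(t,s_0)\mapsto S_1(t)s_0$ is locally Lipschitz on $(0,\infty)\times L^2(\Omega)$. Taking the product with an interval raises Hausdorff dimension by at most one. So
\[
\{\pm S_1(t)s_0:t>0,\ s_0\in\mathcal M_1\}
\]
is contained in a Borel set $E$ with $\dim_HE\leq d+1$.

Suppose that $\mathfrak d(S(a)u_0,S(b)v_0)<\frac19$ for some $v_0\in\mathcal M$ and $a,b\geq0$. By Theorem \ref{thm:I} (2), $u_0$ belongs to the Borel set
\[
W=(X\setminus\mathcal U)\cup\bigcup_{k\geq1}W_k,\qquad W_k=\{u_0:S_1(k)s_0\in E\},
\]
where $s_0$ denotes the first component of $u_0$.

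Fix an integer $N>d+1$, and let $X_N\subset X$ be spanned by $(\phi_n,0,\ldots,0)$, $n\leq N$. The difference of two solutions of the scalar equation solves a linear equation with $|V|\leq\frac14$. If their initial values differ by a nonzero combination of $\phi_1,\ldots,\phi_N$, then $q(0)\leq\lambda_N$ in Lemma \ref{lem:dir} (1). Hence $u_0\mapsto S_1(k)s_0$ is bi-Lipschitz on each translate of $X_N$. So $W_k$ meets that translate in a set of Hausdorff dimension at most $d+1<N$, which is Lebesgue null. The closed set $X\setminus\mathcal U$ also meets it in a null set, by Lemma \ref{lem:clock} (1) and Fubini's theorem. Thus almost every $u_0$ lies outside $W$.
\end{proof}

For the converse we use the spectral gap theorem. In this form it is due to Miklav\v ci\v c and Romanov; see \cite[Theorem 2.1]{Zel14}.

\begin{thm*}
Let $\mathcal A$ be a positive self-adjoint operator with compact inverse on a Hilbert space, with eigenvalues $\nu_1\leq\nu_2\leq\cdots$, and let $F$ be globally Lipschitz with constant $L$. If $\nu_{N+1}-\nu_N>2L$, then $u_t+\mathcal Au=F(u)$ has an invariant Lipschitz graph over the first $N$ modes such that every solution approaches a solution on this graph exponentially.
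\end{thm*}

\begin{proof}[Proof of Corollary \ref{cor:III}]
If the gaps are unbounded, apply this theorem with $\mathcal A=1-\Delta$ and $F(u)=u+f(\cdot,u)$. If they are bounded, apply Theorem \ref{thm:II}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Up to a constant factor, the eigenvalues are the sums of $d$ squares. If $d\geq3$, they include all positive integers congruent to $1$ modulo $4$, by the three-square theorem. So (H3) holds, and Theorems \ref{thm:I} and \ref{thm:II} apply. If $d\leq2$, they form a set of density zero, by Landau's theorem. So the gaps are unbounded, and Corollary \ref{cor:III} applies.
\end{proof}

\end{document}
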